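\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\JJ}{\mathcal J}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\Co}{\mathsf C}
\newcommand{\Si}{\mathsf S}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{Minimality and Non-minimality of Stable Nonlocal Lawson Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonlocal Lawson cone in $\R^m\times\R^n$, with $n\le3$ and
$m+n\ge7$, is stable if and only if it minimizes the fractional perimeter on one
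side. This holds for every order $0<s<1$ and covers the three cones of dimension 7.
The restriction to one side cannot be removed: for small $s$ the cone in
$\R^6\times\R$ is stable but not minimizing. This disproves a conjecture of
D\'avila, del Pino and Wei.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$. Following Caffarelli, Roquejoffre and Savin \cite{crs}, the
$s$-perimeter of a measurable set $E\subset\R^N$ in a bounded open set $\Omega$ is
$$
Per_s(E,\Omega)=\frac12\iint_{\R^{2N}\setminus(\Omega^c\times\Omega^c)}
\frac{|\chi_E(x)-\chi_E(x')|}{|x-x'|^{N+s}}\,dx\,dx' .
$$
At its regular points, the boundary $\Sigma$ of a critical set satisfies
$$
H^s_\Sigma(x):=\pv\int_{\R^N}\frac{\chi_E(x')-\chi_{E^c}(x')}{|x-x'|^{N+s}}\,dx'=0 .
$$
If $\nu$ is the exterior unit normal, the second variation in the direction
$h\nu$ is $-2\int_\Sigma\JJ[h]\,h$, where
\begin{equation}\label{jacobi}
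\JJ[h](x)=\pv\int_\Sigma
\frac{h(x')-\langle\nu(x),\nu(x')\rangle\,h(x)}{|x-x'|^{N+s}}\,dx' .
\end{equation}
A cone is {\em stable} if the second variation is nonnegative for all
$h\in C_0^\infty(\Sigma\setminus\{0\})$.

\medskip
We study the gap between stability and minimality for the boundaries of
$$
E=\{x=(y,z)\in\R^m\times\R^n:\ |z|>\alpha|y|\},\qquad m\ge n,\quad N=m+n .
$$
For the classical area, these cones are minimal when $n\ge2$ and
$\alpha^2=\frac{n-1}{m-1}$. They are unstable for $N\le7$ \cite{simons}. For
$N\ge8$ they are minimizing, with one exception \cite{bdg,lawson,simoes}. The
exception is $(m,n)=(6,2)$, which is stable and, as Lin \cite{lin} showed,
minimizing on one side.

D\'avila, del Pino and Wei \cite{ddw1,ddw2} proved that for all $m,n\ge1$ and
$0<s<1$ exactly one $\alpha=\alpha(s,m,n)$ gives $H^s_{\partial E}=0$, and that
$\alpha\le1$ when $m\ge n$. The resulting cone is denoted by $C^n_m(s)$. They
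showed that for small $s$ these cones are unstable if $N\le6$ and stable if $N=7$.
After \cite[Theorem 2]{ddw1} they conjectured that the stable cones of dimension 7,
namely $C_4^3(s)$, $C_5^2(s)$ and $C_6^1(s)$, minimize the $s$-perimeter.

Palatucci \cite{palatucci} recently confirmed this for $C^3_4(s)$ with $s$ small;
see \cite{graphs} for the other stable orders of that cone. Minimality of the Simons
cone $C_4^4(s)$ was proved by Novaga and Paolini \cite{np} for $s$ near 1, and by del
Pino and Wei \cite{dpw} for all $s$. Gui, Qian, Wei and Zhao \cite[Theorem 1]{gqwz}
completed the classification of stable Lawson cones. For $3\le N\le6$ none is
stable, and for $N\ge8$ all are. For $N=7$ there are thresholds
$\sigma_{m,n}\in(0,1)$ such that $C^n_m(s)$ is stable exactly when
$s\le\sigma_{m,n}$. To our knowledge, nothing beyond stability was known for
$C_5^2(s)$ and $C_6^1(s)$.

\medskip
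From now on $\alpha=\alpha(s,m,n)$ and $\Sigma=\partial E=C^n_m(s)$. If
$F\triangle E$ is contained in a ball $B$, the number
$$
\DD(F)=Per_s(F,B)-Per_s(E,B)\in(-\infty,+\infty]
$$
does not depend on $B$. The cone is {\em minimizing} if $\DD(F)\ge0$ for all such
$F$. It is {\em minimizing in $E$} if this holds whenever, in addition, $F\subset E$.

\begin{theorem}\label{thm1}
Let $1\le n\le3$, $m+n\ge7$ and $0<s<1$. The cone $C^n_m(s)$ is stable if and only
if it is minimizing in $E$. In that case $\DD(F)>0$ for every $F\subset E$ such that
$E\setminus F$ is bounded and has positive measure.
\end{theorem}

Thus the stability theorem of \cite{ddw1} improves to one-sided minimality for all
three cones in $\R^7$. Together with the classification in \cite{gqwz}, which our
proofs do not use, theorem~\ref{thm1} gives the exact range of orders.

\begin{corollary}
Let $n\le3$. If $N\ge8$, then $C^n_m(s)$ is minimizing in $E$ for every $0<s<1$. If
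$N=7$, it is minimizing in $E$ exactly when $s\le\sigma_{m,n}$.
\end{corollary}

On the other side of the cone the conclusion can fail.

\begin{theorem}\label{thm2}
There is $s_0>0$ such that, for all $0<s<s_0$, the cone $C_6^1(s)\subset\R^7$ is
stable but not minimizing. More precisely, there is $F\supset E$ with $F\setminus E$
bounded and $\DD(F)<0$.
\end{theorem}

The conjecture of \cite{ddw1} is therefore false, and for small $s$ the cone
$C^1_6(s)$ behaves like the classical cone of type $(6,2)$. Two questions on the
cones in $\R^7$ are not settled here: whether $C_5^2(s)$ is minimizing among sets
that contain $E$, and whether $C^1_6(s)$ is minimizing for some
$s\in[s_0,\sigma_{6,1}]$.

\medskip
For $n=2,3$ the proof of theorem~\ref{thm1} starts from the level set calibration of
Cabr\'e \cite{cabre}; see also \cite{pagliari}. We apply it to a foliation by
quadrics, whose curvature has the wrong sign, and keep the remainder that is usually
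discarded. A one-sided version of the ground state inequality of Frank and Seiringer
\cite{fs} shows that this remainder compensates for the curvature whenever the cone
is stable. The ray formula \eqref{ray} for quadrics is also used in
\cite{palatucci}. The identity \eqref{ab} and the lower bound for $\alpha$ in
section~\ref{s3} also appear in \cite{gqwz}. The competitor in theorem~\ref{thm2} is
explicit, and its energy is estimated in closed form, with no numerical quadrature.

\medskip
Section~\ref{s2} contains the reductions used in both proofs, and in
section~\ref{s3} we estimate the curvature of the quadrics. We prove
theorem~\ref{thm1} in section~\ref{s4} and theorem~\ref{thm2} in section~\ref{s5}.

\section{The Jacobi operator and symmetric competitors}\label{s2}

We write $r=|y|$, $\Co=(1+\alpha^2)^{-1/2}$ and $\Si=\alpha\Co$. Given $x=(y,z)$ and
$x'=(y',z')$, let $a$ be the cosine of the angle between $y$ and $y'$, let $b$ be the
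cosine of the angle between $z$ and $z'$, and put
$$
c=\Co^2a+\Si^2b .
$$
The symbols $r',\phi',w',\omega',u',f'$ denote values at $y'$. Principal values at
points of $\Sigma\setminus\{0\}$ may be computed by removing the cylinders
$|y-y'|<\eta$ instead of balls, because the leading singular terms are odd.

For $x,x'\in\Sigma$ we have $\langle\nu(x),\nu(x')\rangle=\Si^2a+\Co^2b$ and
$\langle x-x',\nu(x')\rangle=\Co\Si|x|(a-b)$. The divergence theorem gives
$sH^s_\Sigma(x)=2\int_\Sigma\langle x-x',\nu(x')\rangle|x-x'|^{-N-s}dx'$. Hence
\begin{equation}\label{ab}
\int_\Sigma\frac{a-b}{|x-x'|^{N+s}}\,dx'=0 ,
\end{equation}
and in \eqref{jacobi} we may replace $\langle\nu(x),\nu(x')\rangle$ by $b$ or by $c$.
By \cite[Corollary 5.1]{ddw1},
\begin{equation}\label{crit}
\Sigma\text{ is stable}\iff\JJ[r^{-\beta}]\le0,\qquad\text{where }\beta=\frac{N-2-s}2 .
\end{equation}

\begin{lemma}\label{hardy}
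Let $\omega(r)>0$ be decreasing and let $k(y,y')\ge0$ be symmetric. Suppose that
$(1+\omega'/\omega)k$ is integrable on $\{r<R,\ |y-y'|>\eta\}$ for all $R,\eta>0$.
Suppose also that
$$
\int_{|y-y'|>\eta}\Big(1-\frac{\omega'}\omega\Big)k\,dy'\to T(y)\quad\text{as }\eta\to0,
$$
with a locally integrable majorant. Then every bounded $f\ge0$ with bounded support
satisfies
$$
\iint_{r<r'}(f-f')_+^2\,k\,dy\,dy'\ge\int_{\R^m}f^2\,T\,dy .
$$
\end{lemma}

\noindent{\bf Proof.}
If $r<r'$, then
$$
(f-f')_+^2\ge(\omega-\omega')\Big(\frac{f^2}\omega-\frac{f'^2}{\omega'}\Big).
$$
Indeed, for $f<f'$ the right side is nonpositive, and for $f\ge f'$ the difference of
the two sides is $\omega\omega'(f/\omega-f'/\omega')^2$. Multiply by $k$, integrate
over $\{r<r',\ |y-y'|>\eta\}$, exchange $y$ and $y'$ in the term with $f'^2$, and let
$\eta\to0$.
\qed

\begin{prop}\label{sym}
Let $F\subset E$ with $E\setminus F$ bounded. There is a nondecreasing function
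$W(r)\ge\alpha r$, equal to $\alpha r$ for large $r$, such that $F^*=\{|z|>W(r)\}$
satisfies
$$
|E\setminus F^*|=|E\setminus F|,\qquad\DD(F^*)\le\DD(F).
$$
\end{prop}

\noindent{\bf Proof.}
Replace each section $\{y:(y,z)\in F\}$ by the centered ball of the same measure. The
new set is contained in $E$ and differs from $E$ in a bounded set.

This operation does not increase the total $s$-perimeter of the bounded set
$F\cap\{|z|<h\}$. To see this, apply the Riesz rearrangement inequality
\cite[Theorem 3.7]{ll} in $y$, for fixed $z,z'$, to the integrable kernels
$\min(|x-x'|^{-N-s},j)$, and let $j\to\infty$. For large $h$, the total
$s$-perimeters of $F\cap\{|z|<h\}$ and $E\cap\{|z|<h\}$ differ by
$$
\DD(F)-2\int_{E\setminus F}\int_{E\cap\{|z'|\ge h\}}\frac{dx'\,dx}{|x-x'|^{N+s}},
$$
which tends to $\DD(F)$ as $h\to\infty$. So $\DD$ does not increase.

Next replace the sections $\{z:(y,z)\notin F\}$ of the new set by centered balls, and
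argue in the same way with $F^c\cap\{|y|<h\}$. After the first step these sections
depend only on $r$ and increase with $r$. Hence their radius $W(r)$ is nondecreasing.
\qed

\medskip
For $n=1$ the second order Taylor formula for the perimeter is explicit.

\begin{prop}\label{taylor}
Let $n=1$ and $m\ge2$. Let $\phi(y)\ge-r$ be bounded with bounded support, and let
$F=\{|z|>\alpha(r+\phi)\}$. Put
$$
w_\sigma=\alpha(r+\sigma\phi),\qquad
K_\sigma^\pm=\big(|y-y'|^2+(w_\sigma\pm w_\sigma')^2\big)^{-\frac{N+s}2}.
$$
Then
\begin{equation}\label{taylor1}
\DD(F)=2\alpha^2\int_0^1(1-\sigma)\iint
\big[(\phi-\phi')^2K_\sigma^--(\phi+\phi')^2K_\sigma^+\big]\,dy\,dy'\,d\sigma ,
\end{equation}
and the integral containing $K^+_\sigma$ is finite.
\end{prop}

\noindent{\bf Proof.}
We first restrict all interactions to $|y-y'|>\eta$. For fixed $y,y'$ define $\Psi$ by
$$
\frac{d^2\Psi}{dh^2}=(|y-y'|^2+h^2)^{-\frac{N+s}2},\qquad\Psi(0)=\frac{d\Psi}{dh}(0)=0,
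$$
and let $\kappa$ be the integral of $d^2\Psi/dh^2$ over $\R$. After integration in
$z$ and $z'$, the pair $y,y'$ contributes
$$
\kappa\,(w_\sigma+w_\sigma')-2\Psi(w_\sigma+w_\sigma')+2\Psi(w_\sigma-w_\sigma')
$$
to the perimeter of $\{|z|>w_\sigma\}$. We apply Taylor's formula in $\sigma$. The
remainder is the integrand of \eqref{taylor1}. The linear term integrates to
$2\alpha\int\phi H_\eta\,dy$, where $H_\eta$ is the integral defining
$H^s_\Sigma(y,\alpha r)$, restricted to $|y-y'|>\eta$. We have $H_\eta\to0$, and by
scaling $H_\eta=O(r^{-s})$ uniformly in $\eta$. So the linear term disappears as
$\eta\to0$.

All other terms converge monotonically. The one with $K_\sigma^+$ is finite because
$w_\sigma\ge(1-\sigma)\alpha r$ gives
$\int K_\sigma^+dy'=O\big((1-\sigma)^{-1-s}r^{-1-s}\big)$.
\qed

\section{The curvature of the quadrics}\label{s3}

In this section $n\in\{2,3\}$ and $N\ge7$. Let $q(x)=|z|^2/\alpha^2-|y|^2$, so that
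$E=\{q>0\}$. At a point $x\ne0$ with $q(x)=t\ge0$ we set
$$
\HH(r,t)=\pv\int_{\R^N}\frac{\sgn(q(x')-q(x))}{|x-x'|^{N+s}}\,dx' .
$$
We also define
$$
k(w,w')=\int_{\Sph^{n-1}}\big(|y-y'|^2+|we_1-w'\theta|^2\big)^{-\frac{N+s}2}d\theta,
\qquad k_0=k(\alpha r,\alpha r').
$$

\begin{prop}\label{quadric}
We have $\alpha^2<1/3$ if $n=2$. The number $\Lambda=-\partial_t\HH(1,0)$ is
positive, and
\begin{equation}\label{lowerH}
\HH(r,t)\ge-\frac{\Lambda\,t\,r^{-s}}{r^2+\Co^2t}.
\end{equation}
If $\Sigma$ is stable and $\omega=r^{1-\beta}$, then
\begin{equation}\label{stabH}
\Lambda\,r^{-2-s}\le\alpha^n\,\pv\int_{\R^m}\Big(1-\frac{\omega'}\omega\Big)r'^{\,n-2}k_0\,dy' .
\end{equation}
\end{prop}

\noindent{\bf Proof.}
Write $h^{\langle\gamma\rangle}=|h|^\gamma\sgn h$. For $\theta\in\Sph^{N-1}$, the signs
of $q(x\pm\rho\theta)-q(x)$ are opposite when
$\rho<|\langle\nabla q(x),\theta\rangle|/|q(\theta)|$. For larger $\rho$ both equal
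$\sgn q(\theta)$. Hence
\begin{equation}\label{ray}
\HH(r,t)=\frac1s\int_{\Sph^{N-1}}q(\theta)^{\langle s\rangle}\,
|\langle\nabla q(x),\theta\rangle|^{-s}\,d\theta .
\end{equation}
The same argument shows that the truncations of $\HH$ to $|x-x'|>\eta$ are
$O(|x|^{-s})$, uniformly in $\eta$.

By homogeneity we may replace $\theta$ in \eqref{ray} by a standard Gaussian vector
$g$, at the cost of a positive factor. Let $e=(e_y,e_z)=\nabla q(x)/|\nabla q(x)|$.
Then
$$
|\nabla q(x)|^2=\frac4{\Si^2}(r^2+\Co^2t),\qquad
\delta:=\alpha^2|e_z|^2-|e_y|^2=\frac{\Si^2t}{r^2+\Co^2t}.
$$
Multiplying the Gaussian density by $e^{\tau\alpha^2q/2}$ changes only its mass and
the variances of the two blocks. So, for small real $\tau$,
$$
\frac{\EE\big[e^{\tau\alpha^2q(g)/2}|\langle e,g\rangle|^{-s}\big]}{\EE|\langle e,g\rangle|^{-s}}
=(1-\tau)^{-\frac{n-s}2}(1+\alpha^2\tau)^{-\frac{m-s}2}(1+\delta\tau)^{-\frac s2}.
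$$
Let $X_1,X_2,X_3$ be independent Gamma variables with parameters $\frac{n-s}2$,
$\frac{m-s}2$, $\frac s2$, and let $Y=X_1-\alpha^2X_2$. The right side is the moment
generating function of $Y-\delta X_3$. Therefore, for a constant $M>0$,
\begin{equation}\label{gamma}
\HH(r,t)=M\,(r^2+\Co^2t)^{-s/2}\;\EE\,(Y-\delta X_3)^{\langle s\rangle}.
\end{equation}
Since $H^s_\Sigma=0$, we have $\EE\,Y^{\langle s\rangle}=0$.

\medskip
\noindent{\bf Claim 1.} We have $\alpha^2\ge\frac{n-1}{m-1}$, and $\alpha^2<1/3$ if $n=2$.

Let
$$
p(h)=e^{nh/2}(1+\alpha^2e^h)^{-N/2},\qquad
I(\gamma)=\int_\R\big(\sinh\tfrac h2\big)^{\langle\gamma\rangle}p(h)\,dh,\quad0\le\gamma\le1 .
$$
Write $X_1/X_2=\alpha^2e^h$ and use that this ratio is independent of $X_1+X_2$. We
find that $I(s)$ is a positive multiple of $\EE\,Y^{\langle s\rangle}$. The same holds
for $I(\gamma)$, with $s$ replaced by $\gamma$ everywhere and $\alpha$ kept fixed.

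Since $\alpha\le1$, the function $\log(p(h)/p(-h))$ is concave for $h>0$, and it
vanishes at $0$. So $p(h)-p(-h)$ changes sign at most once on $(0,\infty)$, from
positive to negative. As $I(s)=0$, it follows that $I(1)\le0\le I(0)$. The first
inequality says $n-1\le\alpha^2(m-1)$. For $n=2$ the second says
$(1+\alpha^2)^{-m/2}\ge1/2$, so $\alpha^2\le2^{2/5}-1<1/3$.

\medskip
\noindent{\bf Claim 2.} The function $U(h)=\EE|Y-h|^{s-1}$ is nonincreasing on $[0,\infty)$.

Keeping $m$ and $\alpha$ fixed, define for $j=1,2,3$
$$
\varphi_j(\xi)=(1-i\xi)^{-\frac{j-s}2}(1+i\alpha^2\xi)^{-\frac{m-s}2},\qquad
U_j(h)=\mathrm{Re}\int_0^\infty\xi^{-s}\varphi_j(\xi)e^{-ih\xi}\,d\xi .
$$
By Fourier transform, $U$ is a positive multiple of $U_n$. For $j\le2$ and $h\ge0$ we
rotate the path of integration to $\xi=-i\tau$. The singularity at $\tau=1$ is
integrable, and we obtain
$$
U_j(h)=\Big(\sin\frac{\pi s}2\int_0^1+\cos\frac{\pi(j-1)}2\int_1^\infty\Big)
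\frac{e^{-h\tau}\,d\tau}{\tau^s\,|1-\tau|^{\frac{j-s}2}(1+\alpha^2\tau)^{\frac{m-s}2}} .
$$
Thus $U_1$ and $U_2$ are decreasing, which settles the case $n=2$.

Let $n=3$. Then $U_3+U_3'=U_1$, so $(e^hU_3')'=e^hU_1'\le0$, and it is enough to show
that $U_3'(0)\le0$. The derivative of $\xi^{-s}(1-i\xi)(1+i\alpha^2\xi)\varphi_3(\xi)$ is
$$
\xi^{-s}\varphi_3(\xi)\Big[-\frac s\xi+\frac i2\big(1+s-\alpha^2(m-2+s)\big)
-\frac{N-4}2\,\alpha^2\xi\Big].
$$
We integrate its imaginary part over $(0,\infty)$. The boundary terms vanish, and the
term with $s/\xi$ gives a multiple of $\EE\,Y^{\langle s\rangle}=0$. Hence
$$
(N-4)\,\alpha^2\,U_3'(0)=\big(1+s-\alpha^2(m-2+s)\big)\,U_3(0).
$$
This is nonpositive, because $\alpha^2\ge\frac2{m-1}\ge\frac{1+s}{m-2+s}$. The claim
is proved.

\medskip
The derivative of $\EE(Y-\delta X_3)^{\langle s\rangle}$ in $\delta$ is
$-s\,\EE[X_3U(\delta X_3)]$. It is negative, and by Claim~2 it is smallest at
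$\delta=0$. With \eqref{gamma} this proves $\Lambda>0$ and \eqref{lowerH}.

The quadrics $\{q=t\}$ leave $\Sigma$ with normal velocity $-\Si/(2r)$. By
\cite[Proposition 4.2]{ddw1}, the derivative of the nonlocal mean curvature along a
normal velocity $h$ is $2\JJ[h]$. The fact that $1/r$ is unbounded at the vertex is
harmless: a ball $B_\eta$ about the vertex contributes $O(t\,\eta^{N-2})$ to
$\HH(r,t)-\HH(r,0)$. Thus $\Lambda r^{-2-s}=\Si\,\JJ[r^{-1}]$. If $\Sigma$ is stable,
\eqref{crit} gives
$$
\JJ[r^{-1}]\le\JJ[r^{-1}]-r^{\beta-1}\JJ[r^{-\beta}]
=\pv\int_\Sigma\frac{1-\omega'/\omega}{r'\,|x-x'|^{N+s}}\,dx' .
$$
The area element of $\Sigma$ is $\Co^{-1}(\alpha r')^{n-1}d\theta\,dy'$, so this is
\eqref{stabH}.
\qed

\begin{lemma}\label{kernel}
If $ww'\ge\alpha^2rr'$ and $|w-w'|\le\alpha|r-r'|$, then
$ww'\,k(w,w')\ge\alpha^2rr'\,k_0$.
\end{lemma}

\noindent{\bf Proof.}
We have $|we_1-w'\theta|^2=(w-w')^2+2ww'(1-\theta_1)$, and a negative power is a
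Laplace transform of a positive function. So it suffices to show that
$\tau\int_{\Sph^{n-1}}e^{-\tau(1-\theta_1)}d\theta$ increases with $\tau$.

For $n=3$ this function is $2\pi(1-e^{-2\tau})$. For $n=2$ it is
$2\pi\tau e^{-\tau}I_0(\tau)$, with the usual notation for modified Bessel functions.
Its logarithmic derivative is $(1-h)/\tau$, where $h=\tau(1-I_1/I_0)<\tau$. Bessel's
equation gives $dh/d\tau=1-2h+h^2/\tau$. At a first point with $h=1$ we would have
$\tau>1$ and hence $dh/d\tau<0$, which is impossible. So $h<1$.
\qed

\section{One-sided minimality}\label{s4}

\noindent{\bf Proof of theorem~\ref{thm1}.}
Replacing $h$ by $|h|$ does not increase the second variation. So if $\Sigma$ is
unstable, the second variation is negative for some smooth $h\ge0$. A small
deformation in the direction $-h\nu$ then gives $F\subset E$ with $\DD(F)<0$.

Conversely, let $\Sigma$ be stable. By proposition~\ref{sym} it suffices to prove
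$\DD(F)>0$ for $F=\{|z|>W(r)\}$, with $W$ as in that proposition and
$|E\setminus F|>0$. In both uses of lemma~\ref{hardy} below, the majorant comes from
scaling: it is a multiple of $r^{-1-s}$ for $n=1$, and of $r^{n-4-s}$ for $n=2,3$.

\medskip
\noindent{\bf The case $n=1$.}
Write $W=\alpha(r+\phi)$ with $\phi\ge0$, and let $\omega=r^{-\beta}$. If $r<r'$ and
$\phi>\phi'$, then $0\le w_\sigma'-w_\sigma\le\alpha(r'-r)$, because $W$ is
nondecreasing. So $K_\sigma^-\ge K_0^-$ for these pairs, and lemma~\ref{hardy} gives
$$
\iint(\phi-\phi')^2K_\sigma^-\ge2\iint_{r<r'}(\phi-\phi')_+^2K_0^-
\ge2\int\phi^2\;\pv\!\int\Big(1-\frac{\omega'}\omega\Big)K_0^-\,dy'\,dy .
$$
For $\sigma>0$ we have $K^+_\sigma<K_0^+$ wherever $\phi+\phi'>0$. Using
$2\phi\phi'\le\phi^2\omega'/\omega+\phi'^2\omega/\omega'$ we get
$$
\iint(\phi+\phi')^2K_\sigma^+<2\int\phi^2\int\Big(1+\frac{\omega'}\omega\Big)K_0^+\,dy'\,dy .
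$$
With $b$ in place of $\langle\nu(x),\nu(x')\rangle$, condition \eqref{crit} reads
$$
\pv\int\Big(1-\frac{\omega'}\omega\Big)K_0^-\,dy'\ge\int\Big(1+\frac{\omega'}\omega\Big)K_0^+\,dy' .
$$
Hence $\DD(F)>0$ by \eqref{taylor1}.

\medskip
\noindent{\bf The cases $n=2,3$.}
Write $W^2=\alpha^2(r^2+u(r))$ and $A=E\setminus F=\{0<q\le u(r)\}$. The number
$\DD(F)$ is the interaction of $A$ with $F$ minus the interaction of $A$ with $E^c$.
Since $\sgn(q(x')-q(x))$ is antisymmetric on $A\times A$, this gives
$$
\DD(F)=\int_A\HH\,dx+2\iint_{\substack{x\in A,\ x'\in F\\ q(x')<q(x)}}
\frac{dx\,dx'}{|x-x'|^{N+s}} .
$$
To justify the identity, restrict first to $|x-x'|>\eta$ and use the bound stated
after \eqref{ray}. In the variables $t=q(x)$ and $w=|z|=\alpha\sqrt{r^2+t}$ it becomes
\begin{equation}\label{split}
\frac{2\,\DD(F)}{\alpha^2|\Sph^{n-1}|}=P+T,
\end{equation}
where
\begin{align*}
P&=\int_{\R^m}\int_0^uw^{n-2}\HH(r,t)\,dt\,dy,\\
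T&=\alpha^2\iint dy\,dy'\iint_{u'<t'<t<u}(ww')^{n-2}k(w,w')\,dt\,dt' .
\end{align*}
Put $\kappa=w/(\alpha r)\ge1$ and introduce $\tilde t$ by $d\tilde t=\kappa^{n-3}dt$,
that is,
$$
\tilde t=t=r^2(\kappa^2-1)\quad\text{if }n=3,\qquad
\tilde t=2r^2(\kappa-1)\quad\text{if }n=2 .
$$
Let $f(r)\le u(r)$ be the value of $\tilde t$ at $t=u(r)$.

We estimate $T$ using only pairs with $r<r'$. For these, $f'<\tilde t'<\tilde t<f$
implies $u'<t'<t<u$. This is clear for $n=3$, and for $n=2$ it follows from
$t=\tilde t+\tilde t^2/(4r^2)$. We then have
$$
w<W(r)\le W(r')<w'<\alpha\sqrt{r'^2+t}\le w+\alpha(r'-r),
$$
so lemma~\ref{kernel} applies and
$$
(ww')^{n-2}k(w,w')\,dt\,dt'\ge(\alpha^2rr')^{n-2}k_0\,d\tilde t\,d\tilde t' .
$$
Since $\beta>1$, the function $\omega=r^{1-\beta}$ is decreasing. By lemma~\ref{hardy}
and \eqref{stabH},
\begin{equation}\label{Tlow}
T\ge\frac{\alpha^{2n-2}}2\iint_{r<r'}(f-f')_+^2(rr')^{n-2}k_0\,dy\,dy'
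\ge\frac{\alpha^{n-2}\Lambda}2\int f^2r^{n-4-s}\,dy .
\end{equation}

To estimate $P$ we use that, for $\kappa>1$,
$$
\frac{\kappa(\kappa^2-1)}{1+\Co^2(\kappa^2-1)}<\frac{\tilde t}{r^2}.
$$
For $n=3$ this follows from $\Co^2\ge1/2$, and for $n=2$ from $\Co^2\ge3/4$. In both
cases it reduces to $(\kappa-1)^2>0$. By \eqref{lowerH}, for $t>0$,
$$
w^{n-2}\HH(r,t)\,dt>-\alpha^{n-2}\Lambda\,r^{n-4-s}\,\tilde t\,d\tilde t .
$$
Therefore $P>-\frac12\alpha^{n-2}\Lambda\int f^2r^{n-4-s}dy$. Together with
\eqref{split} and \eqref{Tlow}, this gives $\DD(F)>0$.
\qed

\section{A stable cone that is not minimizing}\label{s5}

In this section $m=6$ and $n=1$. By \cite[Proposition 3.1]{ddw1}, $\alpha(s,6,1)$
converges as $s\to0$ to the number $\alpha_0$ for which $E$ occupies half of
$\Sph^6$. For $\alpha=\alpha_0$ this means
$\Si-\frac23\Si^3+\frac15\Si^5=\frac4{15}$, so that
\begin{equation}\label{num}
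0.2811<\Si<0.2812,\qquad0.2929<\alpha_0<0.2931 .
\end{equation}
By dominated convergence, \eqref{ab} also holds for $s=0$ and $\alpha=\alpha_0$.

We now push the cone into $E^c$. For $0\le\phi\le r$, let $K_\sigma^\pm$ be the
kernels of proposition~\ref{taylor} with $w_\sigma=\alpha(r-\sigma\phi)$, and set
$$
\RR_s(\phi)=\frac1{|\Sph^5|^2}\int_0^1(1-\sigma)\iint
\big[(\phi-\phi')^2K_\sigma^--(\phi+\phi')^2K_\sigma^+\big]\,dy\,dy'\,d\sigma .
$$
For $s=0$ we take $\alpha=\alpha_0$.

\begin{prop}\label{negative}
Let $\lambda(r)=\min(1,r^{-4})$ and $\phi=r\lambda(r)$. Then $\RR_0(\phi)<-0.01$.
\end{prop}

The corresponding competitor joins the two components of $E$ through a neck of radius 1.

\medskip
\noindent{\bf Proof.}
Since $\int(\phi^2r^{-1}+|\nabla\phi|^2r)\,dy<\infty$, the integral
$\iint(\phi-\phi')^2|y-y'|^{-7}$ and both parts of $\RR_0(\phi)$ are finite. We write
$\RR_0(\phi)=Q+L-G$, where
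\begin{align*}
Q&=\frac1{2|\Sph^5|^2}\iint\big[(\phi-\phi')^2K_0^--(\phi+\phi')^2K_0^+\big],\\
L&=\frac1{|\Sph^5|^2}\int_0^1(1-\sigma)\iint(\phi-\phi')^2(K_\sigma^--K_0^-),\\
G&=\frac1{|\Sph^5|^2}\int_0^1(1-\sigma)\iint(\phi+\phi')^2(K_\sigma^+-K_0^+).
\end{align*}
The cosine $a$ is distributed according to
$d\varpi(a)=\frac8{3\pi}(1-a^2)^{3/2}da$ on $[-1,1]$. Its second and fourth moments
are $1/6$ and $1/16$. We denote averages in $a$ by $\langle\,\cdot\,\rangle$.

\medskip
\noindent{\bf Claim 1.} $Q<0.218$.

Put $r'=\varrho r$ and $D^2=1+\varrho^2-2\varrho c$. The kernels $K_0^-$ and $K_0^+$
equal $\Co^7r^{-7}D^{-7}$ with $b=1$ and $b=-1$, respectively. Hence $|\Sph^5|^2Q$ is
the sum over $b=\pm1$ of the integrals of
$$
\big[\tfrac b2(\phi^2+\phi'^2)-\phi\phi'\big]\,\Co^7r^{-7}D^{-7}.
$$
By \eqref{ab} we may replace $b$ by $c$ inside the bracket. By symmetry we may
restrict to $\varrho<1$ and multiply by 2. For such $\varrho$,
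$$
\int_0^\infty\phi^2r^4\,dr=\frac87,\qquad
\int_0^\infty\phi(r)\phi(\varrho r)\,r^4\,dr=\frac87\cdot\frac{7\varrho^{-2}-\varrho}6 .
$$
Therefore
$$
Q=\frac{8\Co^7}7\sum_{b=\pm1}\Big\langle\int_0^1
\Big[c(1+\varrho^5)-\frac{7\varrho^3-\varrho^6}3\Big]\frac{d\varrho}{D^7}\Big\rangle .
$$
We have
$$
\frac{7\varrho^3-\varrho^6}3=\varrho^2+\varrho^3-\varrho^2(1-\varrho)^2(1+\varrho)
+\frac{\varrho^3(1-\varrho)^3}3 ,
$$
and we discard the last term, which is nonnegative. Let $v=1-c$. The substitution
$\varrho=(1-h)/(1+h)$ gives
\begin{gather}
\label{three}
\int_0^1\frac{1+\varrho^5}{D^7}\,d\varrho=\frac{2+3v+3v^2}{15v^3},\qquad
\int_0^1\frac{\varrho^2+\varrho^3}{D^7}\,d\varrho=\frac2{15v^3},\\
\nonumber
\int_0^1\frac{\varrho^2(1-\varrho)^2(1+\varrho)}{D^7}\,d\varrho
=\frac1{15v^2(1+\sqrt{v/2})^2}.
\end{gather}
It follows that
\begin{equation}\label{Qb}
Q\le\frac{8\Co^7}{105}\sum_{b=\pm1}
\Big\langle\frac1{v^2}\Big(1+\frac1{(1+\sqrt{v/2})^2}\Big)-3\Big\rangle .
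\end{equation}

Newton's theorem in $\R^6$ gives $\langle(X-a)^{-2}\rangle=4(X-\sqrt{X^2-1})^2$ for
$X\ge1$. Now $v=\Co^2(X-a)$, with $X=1$ if $b=1$ and $X=(1+\Si^2)/\Co^2$ if $b=-1$.
Using also the derivative of this formula in $X$, we find
\begin{equation}\label{moments}
\langle v^{-2}\rangle=\frac4{\Co^4}\quad(b=1),\qquad
\langle v^{-2}\rangle=\frac4{(1+\Si)^4}=2\Si\,\langle v^{-3}\rangle\quad(b=-1).
\end{equation}
It remains to bound the mean of $(1+\sqrt{v/2})^{-2}$ under the probability measure
proportional to $v^{-2}d\varpi$.

For $b=1$, put $a=\cos2\psi$. Then $\sqrt{v/2}=\Co\sin\psi$, and $\psi$ has density
$\frac{16}{3\pi}\cos^4\psi$ on $(0,\pi/2)$. For $h\ge0$ we have
$(1+h)^{-2}\le1-\frac{44}{27}h+\frac{28}{27}h^2$, because
$$
(1+h)^2(27-44h+28h^2)-27=h(2h-1)^2(7h+10).
$$
So the mean is at most
$1-\frac{44}{27}\cdot\frac{16\Co}{15\pi}+\frac{28}{27}\cdot\frac{\Co^2}6<0.629$.

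For $b=-1$, the mean of $2/v$ is $1/\Si$ by \eqref{moments}. The function
$h\mapsto(1+h^{-1/2})^{-2}$ is concave, so the required mean is at most
$(1+\sqrt\Si)^{-2}<0.428$.

By \eqref{num} we have $4\Co^{-4}<4.717$, $4(1+\Si)^{-4}<1.486$ and $\Co^7<0.75$. Thus
\eqref{Qb} gives
$$
Q<\frac6{105}\,(4.717\cdot1.629+1.486\cdot1.428-6)<0.218 .
$$

\medskip
For the other two terms we use the coordinates
$$
R=\frac{r+r'}2,\qquad\Delta=\frac{|y-y'|}{r+r'}\in[0,1],\qquad
\xi=\frac{r-r'}{|y-y'|}\in[-1,1].
$$
With $\theta=\Delta\xi$ we have $r=R(1+\theta)$, $r'=R(1-\theta)$ and
$$
1-a=\frac{2\Delta^2(1-\xi^2)}{1-\theta^2},\qquad1+a=\frac{2(1-\Delta^2)}{1-\theta^2}.
$$
Hence, when integrating functions of $r,r',a$,
\begin{equation}\label{measure}
\frac{dy\,dy'}{|\Sph^5|^2\,|y-y'|^5}
=2R^6(1-\theta^2)(1-\Delta^2)^{3/2}\,dR\,d\Delta\,d\varpi(\xi).
\end{equation}

\medskip
\noindent{\bf Claim 2.} $L<0.003$.

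Let $p=(\phi-\phi')/(r-r')$. Since $\lambda$ is nonincreasing,
$p\le\lambda(\max(r,r'))\le\lambda(R)\le1$. Moreover
$$
|y-y'|^5(\phi-\phi')^2K_\sigma^-=\xi^2p^2\big(1+\alpha^2\xi^2(1-\sigma p)^2\big)^{-7/2}.
$$
This exceeds its value at $\sigma=0$ by at most $7\alpha^2\xi^4\sigma p_+^3$. As
$\int_0^\infty R^6\lambda^3dR=\frac{12}{35}$, formula \eqref{measure} gives
$$
L\le\frac76\,\alpha^2\cdot2\cdot\frac{12}{35}\cdot\frac{3\pi}{16}\cdot\frac1{16}
=\frac{3\pi\alpha^2}{320}<0.003 .
$$

\medskip
\noindent{\bf Claim 3.} $G>0.234$.

Let $\bar\lambda=(\phi+\phi')/(2R)\in(0,1]$. For fixed $\Delta$ define
$$
g(\mu)=\frac{\Delta^5}{(\Delta^2+\alpha^2(1-\mu)^2)^{7/2}}
-\frac{\Delta^5}{(\Delta^2+\alpha^2)^{7/2}},\qquad
\NN(\ell)=\int_0^\ell(\ell-\mu)g(\mu)\,d\mu .
$$
Then $G$ is the integral of $\NN(\bar\lambda)$ against the measure \eqref{measure}. We
first show that
\begin{equation}\label{defect}
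\int_0^\infty R^6\NN(\bar\lambda)\,dR\ge
\int_0^\infty R^6\NN(\lambda(R))\,dR-2\theta^2\NN'(1).
\end{equation}

The function $\phi(r)+2|r-1|$ is convex on $(0,\infty)$. Its second difference at $R$
with step $R\theta$ is therefore nonnegative, which means that
$$
\bar\lambda-\lambda(R)\ge-2\big(|\theta|-|1-1/R|\big)_+ .
$$
Since $\NN$ is convex and increasing,
$$
\NN(\bar\lambda)\ge\NN(\lambda(R))-2\NN'(\lambda(R))\big(|\theta|-|1-1/R|\big)_+ .
$$
Next, $g$ is a convex function of $2\mu-\mu^2$ that vanishes at $0$. So
$g(\mu)/(2\mu-\mu^2)$ is increasing, and
$\NN'(\ell)\le\frac12(3\ell^2-\ell^3)\NN'(1)$. Substituting $1/R=1\pm h$, we obtain
\begin{multline*}
\int_0^\infty R^6\,\NN'(\lambda(R))\big(|\theta|-|1-1/R|\big)_+\,dR\\
\le\NN'(1)\int_0^{|\theta|}(|\theta|-h)\Big[\frac1{(1+h)^8}+\frac{3-(1-h)^4}2\Big]dh .
\end{multline*}
The bracket is at most 2, because $\frac12(1+(1-h)^4)\ge(1-h/2)^4\ge(1+h)^{-4}$ for
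$0\le h\le1$. This proves \eqref{defect}.

We have $\NN'(1)=\int_0^1g\,d\mu$ and
$$
\int_0^\infty R^6\NN(\lambda(R))\,dR=\int_0^1V(\mu)g(\mu)\,d\mu,\qquad
V(\mu)=\frac4{21}(\mu^{-3/4}-1).
$$
Insert \eqref{defect} in \eqref{measure}, and bound $1-\theta^2$ by 1 in the negative
term. The mean of $\theta^2$ with respect to $\xi$ is $\Delta^2/6$. Hence
\begin{equation}\label{Gb}
G\ge2\int_0^1V\,\delta_0\,d\mu-\frac13\int_0^1(V+2)\,\delta_1\,d\mu ,
\end{equation}
where $\delta_j(\mu)=Z_j(\alpha(1-\mu))-Z_j(\alpha)$ and
$$
Z_j(\zeta)=\int_0^1\frac{(1-\Delta^2)^{3/2}\Delta^{5+2j}}{(\Delta^2+\zeta^2)^{7/2}}\,d\Delta
=\frac1{1+\zeta^2}\int_0^{1/\zeta}\tau^4\Big(\frac{1-\zeta^2\tau^2}{1+\tau^2}\Big)^{2+j}d\tau .
$$
The second form comes from the substitution $\tau^2=(1-\Delta^2)/(\Delta^2+\zeta^2)$.
Partial fractions give
\begin{align*}
Z_0&=\frac8{15\zeta}+\frac{33}{10}\zeta+\frac{\zeta^3}{5(1+\zeta^2)}
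-\frac{3+7\zeta^2}2\arccot\zeta\\
&=\frac8{15\zeta}-\frac{3\pi}4+\frac{24}5\zeta-\frac{7\pi}4\zeta^2+\frac{16}5\zeta^3
-\frac{16}{15}\zeta^5+\cdots,\\
Z_1&=\frac{3+42\zeta^2+63\zeta^4}8\arccot\zeta-\frac{113}{40}\zeta-\frac{307}{40}\zeta^3
-\frac{\zeta^5}{5(1+\zeta^2)}\\
&=\frac{3\pi}{16}-\frac{16}5\zeta+\frac{21\pi}8\zeta^2-\frac{64}5\zeta^3
+\frac{63\pi}{16}\zeta^4-\frac{32}5\zeta^5+\frac{64}{35}\zeta^7-\cdots.
\end{align*}
From the last displayed term on, each series contains only odd powers, with
alternating coefficients of decreasing modulus. For $\zeta<0.3$ this tail is therefore
decreasing in the case of $Z_0$ and increasing in the case of $Z_1$. With
$\epsilon_j=1-(1-\mu)^j$ we get
\begin{align*}
\delta_0&\ge\frac8{15\alpha}\,\frac\mu{1-\mu}-\frac{24}5\alpha\epsilon_1
+\frac{7\pi}4\alpha^2\epsilon_2-\frac{16}5\alpha^3\epsilon_3,\\
\delta_1&\le\frac{16}5\alpha\epsilon_1-\frac{21\pi}8\alpha^2\epsilon_2
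+\frac{64}5\alpha^3\epsilon_3-\frac{63\pi}{16}\alpha^4\epsilon_4+\frac{32}5\alpha^5\epsilon_5 .
\end{align*}
The integrals needed in \eqref{Gb} are $\int_0^1\epsilon_j\,d\mu=\frac j{j+1}$ and
\begin{align*}
\frac{21}4\int_0^1\frac{V\mu}{1-\mu}\,d\mu&=\frac\pi2+3\log2-3,\\
\frac{21}4\int_0^1V\epsilon_j\,d\mu&=4-\mathrm B\big(\tfrac14,j+1\big)-\frac j{j+1},
\end{align*}
where $\mathrm B$ is the beta function. To five decimals, the last expression equals
$0.30000$, $0.48889$, $0.62436$, $0.72881$, $0.81315$ for $j=1,\dots,5$. Collecting
powers of $\alpha$ and rounding each coefficient down, we obtain
$$
G\ge\frac{0.132}\alpha-1.677\,\alpha+4.944\,\alpha^2-7.669\,\alpha^3
+7.169\,\alpha^4-3.887\,\alpha^5 .
$$
By \eqref{num} the right side is larger than $0.234$.

\medskip
The three claims give $\RR_0(\phi)<0.218+0.003-0.234<-0.01$.
\qed

\bigskip
\noindent{\bf Proof of theorem~\ref{thm2}.}
Let $\phi$ be as in proposition~\ref{negative}, and let $\phi_j=(\phi-1/j)_+$. These
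functions are Lipschitz, have compact support, and satisfy
$|\phi_j-\phi_j'|\le|\phi-\phi'|$. We use dominated convergence in the term with
$K_\sigma^-$ and Fatou's lemma in the term with $K_\sigma^+$. This gives
$\limsup_j\RR_0(\phi_j)\le\RR_0(\phi)<0$.

Fix $j$ with $\RR_0(\phi_j)<0$. The same argument shows that
$\limsup_{s\to0}\RR_s(\phi_j)\le\RR_0(\phi_j)$. The set $F=\{|z|>\alpha(r-\phi_j)\}$
contains $E$ and differs from it in a bounded set. By proposition~\ref{taylor},
$$
\DD(F)=2\alpha^2|\Sph^5|^2\,\RR_s(\phi_j)<0
$$
for all small $s>0$.

Stability for small $s$ is part of \cite[Theorem 2]{ddw1}, where it is checked
numerically. It also follows from the formulas above. Use $c$ in \eqref{jacobi}, and
invert the radial variable on $\varrho>1$. For $0<\gamma<5-s$ we see that
$\JJ[r^{-\gamma}]$ at $r=1$ is a positive multiple, independent of $\gamma$, of
$$
\sum_{b=\pm1}\Big\langle\int_0^1
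\frac{\varrho^{5-\gamma}+\varrho^{s+\gamma}-c(\varrho^5+\varrho^s)}{D^{7+s}}\,d\varrho\Big\rangle .
$$
This expression is continuous up to $s=0$, and it is smallest at $\gamma=\beta$. For
$s=0$ and $\gamma=3$, by \eqref{three} and \eqref{moments}, it equals
$$
\frac1{15}\Big(6-\frac4{\Co^4}-\frac4{(1+\Si)^4}\Big)<\frac{6-4.715-1.484}{15}<0 .
$$
So \eqref{crit} holds for all small $s$.
\qed

\end{document}
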